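# Gauss–Bonnet for all metrics, and positive scalar curvature, on noncommutative tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Gauss–Bonnet theorem for every Riemannian metric on a noncommutative 2-torus. For each metric it holds for exactly one volume density, up to scale. For every other density the total curvature is strictly negative, and we compute it. In contrast, every torus of dimension at least three that is not commutative carries metrics of strictly positive scalar curvature, arbitrarily close in norm to the flat metric. We also construct metrics whose Levi-Civita curvature tensor vanishes but whose heat kernel curvature does not.

## 1. Introduction

### Setting

Let $n\ge2$ and let $\theta$ be a real antisymmetric $n\times n$ matrix. Let $\bar A$ be the universal C\*-algebra generated by unitaries with $U_kU_j=e^{2\pi i\theta_{jk}}U_jU_k$. Let $A=C^\infty(\mathbb T^n_\theta)$ be its smooth subalgebra and $\tau$ its canonical trace. The derivations $\delta_j$ satisfy $\delta_jU_j=U_j$ and $\delta_jU_k=0$ for $k\neq j$. Put $\partial_j=i\delta_j$. We write $a>0$ when $a$ is positive and invertible, and $\operatorname{Re}a=(a+a^*)/2$.

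We use the definitions of Ha and Ponge [HP]. A *Hermitian metric* is a matrix $g>0$ in $M_n(A)$. Write $\gamma=g^{-1}$ and $\gamma(\xi)=\sum\gamma^{jk}\xi_j\xi_k$. The metric is *Riemannian* if $g$ and $\gamma$ have self-adjoint entries. The entries need not commute. A *density* is an element $\nu>0$ of $A$. With $\rho=\nu^{1/2}$, the Laplace–Beltrami operator of $(g,\nu)$ is unitarily equivalent to
$$Q_{g,\nu}=\sum_{j,k}\rho^{-1}\delta_j\,\rho\gamma^{jk}\rho\,\delta_k\rho^{-1}\qquad\text{on }L^2(A,\tau).\tag{1}$$
Here elements of $A$ act by left multiplication.

Two analogues of $\sqrt{\det g}$ have been proposed, the determinant density of [HP] and the spectral density of Ponge [P1]:
$$\nu_{\det}=\exp\Big(\tfrac12\sum_j(\log g)_{jj}\Big),\qquad 
\nu_{\rm sp}=\pi^{-n/2}\int_{\mathbb R^n}e^{-\gamma(\xi)}d\xi=\frac1{|S^{n-1}|}\int_{S^{n-1}}\gamma(\xi)^{-n/2}d\xi .$$
They agree when the entries of $g$ commute.

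The *scalar curvature density* is the self-adjoint element $K=K(g,\nu)\in A$ defined by
$$\operatorname{Tr}\big(ae^{-tQ_{g,\nu}}\big)=\Big(\frac\pi t\Big)^{n/2}\Big(\tau(a\nu_{\rm sp})+\frac t6\,\tau(aK)+O(t^2)\Big),\qquad a\in A.\tag{2}$$
Up to normalization and sign conventions, this is the standard spectral definition [CM, FK2, P1]. On an ordinary torus with its Riemannian density, $K=S\sqrt{\det g}$, where $S$ is the scalar curvature with the sign that makes spheres positive.

Let $\zeta$ be the zeta function of $Q_{g,\nu}$. The kernel of this operator is one-dimensional, so for $n=2$ we have $\zeta(0)+1=\frac\pi6\tau(K)$. The Gauss–Bonnet theorem is the assertion that this number is zero.

### Previous results

Connes and Tretkoff [CT] and Fathizadeh and Khalkhali [FK1] proved Gauss–Bonnet for conformally flat metrics. Connes and Moscovici [CM] gave a variational proof. Dąbrowski and Sitarz treated more general Dirac operators to second order in perturbation theory [DS1], and one non-conformal family exactly [DS2].

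The largest class of metrics treated so far appears to be that of Ghorbanpour and Khalkhali [GK], in which all entries of $g$ are functions of one self-adjoint element. Lee and Ponge [LP] announce, without a precise statement, an extension of the Connes–Tretkoff theorem to arbitrary dimensions and metrics, in work in preparation.

For $n\ge3$ there are curvature formulas for special metrics [FK3, KMS, GK]. Ordinary tori have no metric of positive scalar curvature, by Schoen–Yau [SY] and Gromov–Lawson [GL]. I know of no earlier result deciding the noncommutative case.

Rosenberg [Ro] and Arnlind and Wilson [AW] constructed algebraic Levi-Civita connections. Arnlind and Wilson ask whether there is a curvature tensor whose scalar curvature is the heat kernel one.

### New results

**Theorem A.** *Let $n=2$ and let $\theta$ be arbitrary.*

*(i) Let $g$ be any Riemannian metric and $\nu=\rho^2$ any density. Put $B=\rho\,\nu_{\rm sp}^{-1}\rho$ and $G(\xi)=\rho\gamma(\xi)\rho$. Then*
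$$\zeta(0)+1=-\frac14\int_{S^1}\tau\Big[\Big(G(\xi)^{-1/2}\,(\xi_2\partial_1B-\xi_1\partial_2B)\,G(\xi)^{-1/2}\Big)^2\Big]d\xi .\tag{3}$$
*In particular $\zeta(0)+1\le0$, with equality if and only if $\nu$ is a scalar multiple of $\nu_{\rm sp}$.*

*(ii) Every Hermitian metric has a density for which $\zeta(0)+1=0$.*

**Theorem B.** *Fix either choice of density, $\nu=\nu_{\rm sp}$ or $\nu=\nu_{\det}$. Then $\mathbb T^n_\theta$ has a Riemannian metric with $K>0$ if and only if $n\ge3$ and $A$ is not commutative. In that case, for every $\eta>0$ there is a Riemannian metric with*
$$\|g-1\|<\eta\qquad\text{and}\qquad K\ge\eta^{-1}.$$

**Theorem C.** *Let $n=2$ and $\theta_{12}\notin\mathbb Z$. There is a Riemannian metric $g$ with the following properties.*

1. *It defines a real pseudo-Riemannian calculus in the sense of [AW], with zero curvature tensor.*
2. *$K(g,\nu)\ne0$ for every density $\nu$.*
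3. *$\zeta(0)+1<0$ for $\nu=\nu_{\det}$.*

Thus Gauss–Bonnet fails in general for the determinant density. Also, the Levi-Civita tensor cannot answer the question of Arnlind and Wilson: no expression that vanishes with this tensor can equal $K$, whatever modular corrections it contains.

For Theorem A we prove Gauss–Bonnet for all operators of Cauchy–Riemann type, and write the Laplacian as the midpoint of two Cauchy–Riemann Laplacians. For Theorem B we use a rapidly oscillating shear. Classically a shear is an infinitesimal diffeomorphism and creates no curvature on average. A suitable shear that does not commute with the background metric creates positive curvature.

## 2. Heat coefficients

Differential operators have coefficients in $A$. Call $Q$ *admissible* if it is a nonnegative, formally self-adjoint differential operator of order two whose principal symbol satisfies $q(\xi)>0$ for $\xi\neq0$. We use basic elliptic theory from [HLP]: $Q$ is self-adjoint on the Sobolev space $H^2$, and $e^{-tQ}$ is smoothing for $t>0$. We also use that $M_m(A)$ is closed under holomorphic functional calculus.

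For a differential operator $T$, let $T(\xi)$ be obtained by replacing each $\delta_j$ by $\delta_j+\xi_j$. Let $T_i(\xi)$ be its part of degree $i$ in $\xi$. Write $Q(\xi)=q(\xi)+V(\xi)+Q$, with $V$ linear in $\xi$. Define $e_j(t,\xi)\in A$ by $e_{-1}=0$, $e_0=e^{-tq(\xi)}$, and
$$(\partial_t+q)e_j=-Ve_{j-1}-Qe_{j-2},\qquad e_j(0,\xi)=0\qquad(j\ge1).\tag{4}$$

By Duhamel's formula, $e_j(1,\xi)$ and all its derivatives are finite sums of integrals over simplices $\{\sum s_i=1\}$. The integrands are products of factors $e^{-s_iq(\xi)}$ and polynomials in $\xi$. Hence $e_j(1,\cdot)$ is an $A$-valued Schwartz function. Uniqueness in (4) gives
$$e_j(t,\xi)=t^{j/2}e_j(1,\sqrt t\,\xi),\qquad e_j(t,-\xi)=(-1)^je_j(t,\xi).\tag{5}$$

The following expansion is standard. We include a proof, in the spirit of [SZ], because we need uniformity in parameters.

**Lemma 1.** *If $Q$ is admissible and $T$ has order at most two, then as $t\to0$*
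$$\operatorname{Tr}(Te^{-tQ})\sim\sum_{i,j}t^{(j-i-n)/2}\int_{\mathbb R^n}\tau\big(T_i(\xi)e_j(1,\xi)\big)\,d\xi .$$
*The expansion is uniform over compact smooth families of such pairs.*

*Proof.* For $k\in\mathbb Z^n$, right multiplication by $U^k$ is a unitary that conjugates $T$ to $T(k)$ and $Q$ to $Q(k)$. Thus
$$\operatorname{Tr}(Te^{-tQ})=\sum_k\big\langle e^{-tQ(k)}1,\;T(k)^*1\big\rangle ,$$
where $e^{-tQ(k)}$ is a contraction and $\|T(k)^*1\|=O(1+|k|^2)$. By (4),
$$(\partial_t+Q(k))\sum_{j\le M}e_j=Ve_M+Qe_{M-1}+Qe_M .$$
By (5), for $t\le1$ the right side is $O\big(t^{(M-1)/2}(1+t|k|^2)^{-L}\big)$ for every $L$. Apply Duhamel's formula and sum over $k$. For large $M$, replacing $e^{-tQ(k)}1$ by $\sum_{j\le M}e_j(t,k)$ changes the trace by $O(t^{(M-n-1)/2})$. Poisson summation replaces the remaining sums over $k$ by integrals, with error $O(t^\infty)$. All these bounds are uniform in compact families. ∎

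This proves (2), with
$$K=6\pi^{-n/2}\int_{\mathbb R^n}e_2(1,\xi)\,d\xi .\tag{6}$$
The element $K$ is self-adjoint because the trace in (2) is real for self-adjoint $a$.

**Lemma 2.** *For $\nu=\nu_{\rm sp}$, and likewise for $\nu=\nu_{\det}$, there is a universal formula*
$$K=\Phi\big(\gamma,(\partial_j\gamma),(\partial_j\partial_k\gamma)\big).$$
*It is defined over any unital C\*-algebra, for $\gamma>0$ and arbitrary matrices in the other arguments. It depends smoothly on its arguments, commutes with unital \*-homomorphisms, and satisfies*
$$\Phi(\gamma,N\gamma',N^2\gamma'')=N^2\Phi(\gamma,\gamma',\gamma'').$$

*Proof.* Expand (4) and (6) using the Leibniz rule, the identity $\rho^{\pm1}=\exp(\pm\frac12\log\nu)$, and the formulas
$$\partial e^{a}=\int_0^1e^{sa}(\partial a)e^{(1-s)a}ds,\qquad\partial\log a=\int_0^\infty(a+\lambda)^{-1}(\partial a)(a+\lambda)^{-1}d\lambda .$$
The result is built from sums, products, holomorphic functional calculus, and integrals that converge locally uniformly together with their derivatives. Since $V$ carries one derivation and $Q$ carries two, every term of $e_2$ contains exactly two derivations. ∎

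We will also use (1), (4) and (6) to define $K$ for other algebras with commuting derivations, some of which may be zero. The same $\Phi$ applies.

**A rule for computing.** Replacing each $\delta_j$ in (1) by $\xi_j+\hbar\delta_j$ gives $Q_\hbar=q+\hbar V+\hbar^2Q$. By (4), $\sum\hbar^je_j$ is the unique formal solution of $(\partial_t+Q_\hbar)e=0$ with $e(0)=1$. Suppose the coefficients are a perturbation, with parameter $\varepsilon$, of coefficients annihilated by the derivations. We can then compute each Taylor coefficient of $e_2$ in $\varepsilon$ from the Duhamel series for $e^{-Q_\hbar}1$, by taking the coefficient of $\hbar^2$. In both of our applications only finitely many Fourier modes occur, and the $\xi$-integrals are Gaussian.

## 3. The Gauss–Bonnet theorem

In this section $n=2$. For admissible $Q$, let $\chi(Q)=\zeta_Q(0)+\dim\ker Q$. This is the constant term in the expansion of $\operatorname{Tr}e^{-tQ}$.

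Inverses of elliptic operators will be taken in the algebra of formal classical symbols. Its product is $\sigma\#\sigma'=\sum_\alpha\frac1{\alpha!}\partial_\xi^\alpha\sigma\,\delta^\alpha\sigma'$. For a differential operator $T$, this gives $T\#\sigma=T(\xi)\sigma(\xi)$. The noncommutative residue
$$\operatorname{Res}\sigma=\int_{S^1}\tau(\sigma_{-2}(\xi))\,d\xi$$
is a trace on this algebra [FW, P2].

**Lemma 3.** *For a smooth family $Q_s$ of admissible operators,*
$$\frac d{ds}\chi(Q_s)=-\frac12\operatorname{Res}(\dot Q_sQ_s^{-1}).$$

*Proof.* Duhamel's formula gives $\frac d{ds}\operatorname{Tr}e^{-tQ_s}=-t\operatorname{Tr}(\dot Q_se^{-tQ_s})$. Integrate in $s$ and apply Lemma 1. With $T=\dot Q_s$, this gives
$$\frac d{ds}\chi(Q_s)=-\int_{\mathbb R^2}F(1,\xi)\,d\xi,\qquad F(t,\xi)=\sum_{j=0}^2\tau\big(T_j(\xi)e_j(t,\xi)\big).$$
By (5), $F(1,r\xi)=F(r^2,\xi)$. In polar coordinates the integral therefore equals $\frac12\int_{S^1}\int_0^\infty F(t,\xi)\,dt\,d\xi$.

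The function $r_j=\int_0^\infty e_j\,dt$ is homogeneous of degree $-2-j$. Integrating (4) gives $qr_0=1$ and $qr_j+Vr_{j-1}+Qr_{j-2}=0$ for $j\ge1$. So $\sum r_j$ is the symbol of $Q_s^{-1}$, and $\sum_jT_jr_j$ is the component of degree $-2$ of $TQ_s^{-1}$. ∎

### Operators of Cauchy–Riemann type

Say that $D=m_1\delta_1+m_2\delta_2+m_0$ is *of Cauchy–Riemann type* if $m_1$ is invertible and the spectrum of $m_1^{-1}m_2$ lies entirely in the open upper half-plane or entirely in the open lower half-plane. No commutation or normality is assumed. The adjoint $D^*$ is then also of this type.

**Lemma 4.** *If $D$ is of Cauchy–Riemann type, then $\operatorname{Res}(TD^{-1})=0$ for every differential operator $T$.*

*Proof.* Put $d(\xi)=m_1\xi_1+m_2\xi_2$. The homogeneous components of $D^{-1}$ are obtained from $d^{-1}$ by repeatedly applying $-d^{-1}D$. Also $\delta_j(d^{-1})=-d^{-1}\delta_j(d)d^{-1}$. So the component $\sigma$ of degree $-2$ of $TD^{-1}$ is a finite sum of products of $d(\xi)^{-1}$, monomials in $\xi$, and elements of $A$, each product having total degree $-2$.

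In particular $\sigma$ is even, and
$$\int_{S^1}\sigma(\xi)\,d\xi=2\int_{\mathbb R}\sigma(\lambda,1)\,d\lambda .$$
The element $\lambda m_1+m_2$ is invertible throughout one of the two closed half-planes. There $\sigma(\lambda,1)$ is holomorphic and $O(|\lambda|^{-2})$. By Cauchy's theorem the integral is zero. ∎

**Proposition 5.** *If $D$ is of Cauchy–Riemann type, then $\chi(D^*D)=0$.*

*Proof.* Along a smooth family of such operators, the trace property and Lemmas 3 and 4 give
$$\frac d{ds}\chi(D^*D)=-\tfrac12\operatorname{Res}\big(\dot D^*(D^*)^{-1}\big)-\tfrac12\operatorname{Res}\big(\dot DD^{-1}\big)=0 .$$
(This splitting is the infinitesimal form of the multiplicativity of the residue determinant [Sc].)

Multiplying $D$ on the left by a unitary of $A$ does not change $D^*D$. So we may assume $D=m(\delta_1+z\delta_2)+m_0$ with $m>0$. Choose the sign $\pm$ according to the half-plane containing the spectrum of $z$, and put
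$$D_s=m^s\big(\delta_1+(sz\pm(1-s)i)\delta_2\big)+sm_0,\qquad 0\le s\le1 .$$
Every $D_s$ is of Cauchy–Riemann type, and $D_0^*D_0=\delta_1^2+\delta_2^2$. The heat trace of this last operator is $\pi/t+O(t^\infty)$. ∎

### Proof of Theorem A

Put $P=\sum\delta_j\rho\gamma^{jk}\rho\,\delta_k$. For the family $Q_s=\rho^{-s}P\rho^{-s}$, Lemma 3 gives $\frac d{ds}\chi(Q_s)=\operatorname{Res}(\log\rho)=0$. Hence
$$\zeta(0)+1=\chi(P).$$

With $k=(\gamma^{11})^{1/2}$, write
$$\gamma=k\begin{pmatrix}1&\beta\\\beta^*&c\end{pmatrix}k,\qquad c-\beta^*\beta>0,\qquad x=\operatorname{Re}\beta .$$
Suppose that $z=\beta+iy$, with $y$ self-adjoint, satisfies $z^*z=c$. Put $D=k\rho\,\delta_1+zk\rho\,\delta_2$ and $B=\rho kyk\rho$. Multiplying out gives
$$D^*D=P+J,\qquad J=i(\delta_1B\delta_2-\delta_2B\delta_1)=(\partial_1B)\delta_2-(\partial_2B)\delta_1 .\tag{7}$$

**Part (i).** Here $\beta=x$. Let $y=(c-x^2)^{1/2}>0$. The entry $g_{12}=-k^{-1}xy^{-2}k^{-1}$ is self-adjoint, so $x$ and $y$ commute. We have
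$$\gamma(\xi)=k\big((\xi_1+x\xi_2)^2+y^2\xi_2^2\big)k .$$
Averaging $\gamma(\xi)^{-1}$ over the circle, by the joint functional calculus of $x$ and $y$, gives $\nu_{\rm sp}=(kyk)^{-1}$. So $B$ is the element in the statement of the theorem.

Both elements $z_\pm=x\pm iy$ satisfy $z_\pm^*z_\pm=c$. Their spectra lie in the upper and lower half-plane respectively. By (7) we obtain operators $D_\pm$ of Cauchy–Riemann type with
$$D_\pm^*D_\pm=P\pm J .$$
For $|s|\le1$ the operator $P+sJ$ is a convex combination of these two, so it is admissible. Let $\phi(s)=\chi(P+sJ)$. Proposition 5 gives $\phi(1)=\phi(-1)=0$. Differentiating the formula of Lemma 3 gives
$$\phi''(s)=\tfrac12\operatorname{Res}\Big(\big(J(P+sJ)^{-1}\big)^2\Big).$$
The argument of the residue has order $-2$, so only principal symbols contribute. Therefore
$$\phi''(s)=\frac12\int_{S^1}\tau\Big[\big((\xi_2\partial_1B-\xi_1\partial_2B)\,G(\xi)^{-1}\big)^2\Big]d\xi ,$$
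which is independent of $s$. Hence $\phi(0)=-\phi''/2$, and this is (3).

The integrand of (3) is the trace of the square of a self-adjoint element, and $\tau$ is faithful. So (3) vanishes exactly when $\partial_1B=\partial_2B=0$. This means that $B$ is a scalar, or equivalently that $\nu$ is a scalar multiple of $\nu_{\rm sp}$.

**Part (ii).** It suffices to find $z=\beta+iy$ with $y>0$, $z^*z=c$, and spectrum in the open upper half-plane. Indeed, the density $\nu=(kyk)^{-1}$ then gives $B=1$. So $P=D^*D$ by (7), and Proposition 5 applies.

We obtain $z$ from the classical spectral factorization of a quadratic pencil, carried out inside $A$. For real $\lambda$,
$$L(\lambda)=\lambda^2-2x\lambda+c=(\lambda-\beta)^*(\lambda-\beta)+c-\beta^*\beta>0 .$$
So $C=\begin{pmatrix}0&1\\-c&2x\end{pmatrix}$ has no real spectrum. Let $\Pi\in M_2(A)$ be its Riesz idempotent for the upper half-plane. The $(1,2)$ entry of $(\lambda-C)^{-1}$ is $L(\lambda)^{-1}$. Hence
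$$\Pi_{12}=\frac1{2\pi i}\int_{\mathbb R}L(\lambda)^{-1}d\lambda$$
is invertible.

Put $z=\Pi_{12}^{-1}(1-\Pi_{11})$. The first row of the equation $\Pi^2=\Pi$ says that the second row of $\Pi$ is $z$ times its first row. Thus the range of $\Pi$ is $\{(v,zv):v\in A\}$. This range is invariant under $C$, which acts on it by $v\mapsto zv$. So $z$ has spectrum in the upper half-plane, and $z^2-2xz+c=0$.

Let $u=z+z^*-2x$. Then $uz=z^*z-c$ is self-adjoint, so $uz=z^*u$. The spectra of $z$ and $z^*$ are disjoint, so $u=0$ by the Sylvester–Rosenblum theorem. Therefore $z^*z=c$, and $z=\beta+iy$ with $y$ self-adjoint.

Finally, $w=-iz$ has spectrum in the open right half-plane, and
$$w^*y+yw=y^2+c-\beta^*\beta=:R>0 .$$
Hence $y=\int_0^\infty e^{-sw^*}Re^{-sw}\,ds>0$. ∎

## 4. Positive scalar curvature

We now prove Theorem B. If $n=2$, then $\tau(K)\le0$ by Theorem A, so $K>0$ is impossible. If $A$ is commutative, it is impossible by [SY, GL].

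Assume from now on that $n\ge3$ and that some $\theta_{jk}$ is not an integer. We first construct positive curvature after adjoining a central circle variable. We then remove that variable.

### Step 1. A projection and off-diagonal elements

The noncommutative 2-torus generated by $U_j$ and $U_k$ contains a smooth Powers–Rieffel projection $E_1\neq0,1$ [Ri]. Both $E_1$ and $E_2=1-E_1$ are full in its C\*-algebra. For irrational $\theta_{jk}$ this follows from simplicity. For rational $\theta_{jk}$ the algebra consists of the sections of a matrix bundle over a connected space, and a projection has constant rank. So $E_1$ and $E_2$ are also full in $\bar A$.

Since $E_2$ is full, $E_1$ is a finite sum $\sum x_iy_i$ with $x_i\in E_1\bar AE_2$. Hence $\sum x_ix_i^*$ dominates a positive multiple of $E_1$. The same holds with $E_1$ and $E_2$ exchanged. Take all the resulting elements $x_i+x_i^*$ and approximate them by smooth ones. We obtain self-adjoint $Y_1,\dots,Y_M\in A$ with
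$$E_1Y_lE_1=E_2Y_lE_2=0,\qquad\sum_lY_l^2>0 .$$

Write $\langle\cdot\rangle$ for the mean over $\varphi\in\mathbb T=\mathbb R/2\pi\mathbb Z$, and a prime for $d/d\varphi$. Put
$$X(\varphi)=\sum_{l=1}^MY_l\cos l\varphi=\sum_kX_ke^{ik\varphi}.$$
Then $\langle X'^2\rangle=\frac12\sum l^2Y_l^2>0$, and this element commutes with $E_1$.

Choose distinct positive numbers $a,b$ and put $f=aE_1+bE_2$.

### Step 2. The model metric

Give $C^\infty(\mathbb T,\bar A)$ the derivations $\partial_1=d/d\varphi$ and $\partial_j=0$ for $j\ge2$. In this algebra all elements of $\bar A$ are constants. Consider the inverse metric
$$\gamma_\varepsilon=\begin{pmatrix}f&\varepsilon X&0\\\varepsilon X&f&0\\0&0&f^2+\varepsilon^2Z\end{pmatrix}\oplus1_{n-3}.\tag{8}$$
Here $Z$ is a self-adjoint trigonometric polynomial with coefficients in $A$ that commute with $E_1$. It will be chosen in Step 4.

A constant rotation through $\pi/4$ turns the upper $2\times2$ block into $\operatorname{diag}(f+\varepsilon X,f-\varepsilon X)$. So the metric is Riemannian for small $\varepsilon$, and both densities are even in $\varepsilon$.

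Let $K_\varepsilon$ be the curvature density (6) of this model. It is even in $\varepsilon$, as the substitution $\xi_2\mapsto-\xi_2$ shows, and it vanishes at $\varepsilon=0$. We claim that, uniformly in $\varphi$,
$$K_\varepsilon=\varepsilon^2\big(H+f^{-3}Z''\big)+O(\varepsilon^3),\tag{9}$$
where $H$ does not depend on $Z$ and is a trigonometric polynomial with coefficients in $A$ that commute with $E_1$.

Indeed, every term contains exactly two derivations. The terms quadratic in $X$ are products of functions of $f$ and two factors from $X,X',X''$. Since $XE_1=E_2X$, their sum $H$ is a linear combination of $E_iX''X$, $E_iX'^2$ and $E_iXX''$ for $i=1,2$.

Since $Z$ commutes with $f$, the term linear in $Z$ is $\psi(f)Z''$ for a universal function $\psi$. We can read off $\psi$ in the commutative case. The metric
$$a^{-1}(dx_1^2+dx_2^2)+(a^2+Z(x_1))^{-1}dx_3^2$$
has $S=-2a(\sqrt{g_{33}})''/\sqrt{g_{33}}$. To first order in $Z$, this gives $S\sqrt{\det g}=a^{-3}Z''$. Additional flat factors do not change this. So (9) holds.

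### Step 3. The mean of $H$ is positive

**Lemma 6.** *Let $m=(a-b)^2/(ab)$. Then*
$$\langle H\rangle=\frac{3I}{2ab}\,f^{-1}\langle X'^2\rangle,\qquad I=\int_0^1\frac{1-6\alpha(1-\alpha)}{\sqrt{1+m\,\alpha(1-\alpha)}}\,d\alpha>0 .$$

*Proof.* Take $Z=0$ and write $\rho=\rho_0+\varepsilon^2\rho_2+O(\varepsilon^4)$, with $\rho_0$ constant. Regard $\gamma$ and $\rho$ as independent variables in (1). At order $\varepsilon^2$, the contribution of $\rho_2$ to $K_\varepsilon$ is a $\varphi$-independent linear map applied to $\rho_2''$. Its mean is zero. We may therefore replace $\rho$ by $\rho_0$, which cancels from (1).

The variables $\xi_4,\dots,\xi_n$ each contribute a factor $\sqrt\pi$, which cancels in (6). So we may take $n=3$. With $\mathsf D=\xi_1+\hbar\delta_1$, we then have
$$Q_\hbar=f(\mathsf D^2+\xi_2^2)+f^2\xi_3^2+\varepsilon\,\xi_2(\mathsf DX+X\mathsf D).$$

Consider the mean of the $E_1$-block of the second Duhamel term of $e^{-Q_\hbar}1$. The first factor of $X$ takes mode $0$ in the block $E_1$ to mode $-k$ in the block $E_2$, and the second takes it back. With $p=\hbar k$, each factor contributes $\xi_2(2\xi_1-p)$. Let $s$ be the total time spent in the block $E_1$. The measure on the 2-simplex becomes $s\,ds$. After integration against $\pi^{-3/2}d\xi$, the term is $\sum_kF(\hbar k)\,E_1X_kX_{-k}$, where
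$$F(p)=\pi^{-3/2}\int_0^1s\int_{\mathbb R^3}\xi_2^2(2\xi_1-p)^2\,e^{-sa\xi_1^2-(1-s)b(\xi_1-p)^2-c\xi_2^2-d\xi_3^2}\,d\xi\,ds$$
and
$$c=sa+(1-s)b,\qquad d=sa^2+(1-s)b^2 .$$

Put $\alpha=(1-s)b/c$ and $\beta=sa/c=1-\alpha$. Completing the square,
$$sa\xi_1^2+(1-s)b(\xi_1-p)^2=c(\xi_1-\alpha p)^2+c\alpha\beta p^2 .$$
The Gaussian integrals give
$$F(p)=\int_0^1\frac{s}{2c^2\sqrt d}\Big(\frac2c+(2\alpha-1)^2p^2\Big)e^{-c\alpha\beta p^2}\,ds .$$
The coefficient of $p^2$ is therefore
$$\kappa=\int_0^1\frac{s\,(1-6\alpha\beta)}{2c^2\sqrt d}\,ds .$$

Change variables from $s$ to $\alpha$. We have
$$|d\alpha|=\frac{ab}{c^2}\,ds,\qquad s=\frac{\beta c}a,\qquad\frac d{c^2}=(\beta a+\alpha b)\Big(\frac\beta a+\frac\alpha b\Big)=1+m\alpha\beta .$$
Using the symmetry $\alpha\leftrightarrow\beta$, we get
$$\kappa=\frac1{2a^2b}\int_0^1\frac{\beta\,(1-6\alpha\beta)}{\sqrt{1+m\alpha\beta}}\,d\alpha=\frac I{4a^2b}.$$
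Since $\sum k^2X_kX_{-k}=\langle X'^2\rangle$, formula (6) gives $E_1\langle H\rangle=6\kappa E_1\langle X'^2\rangle$. Exchanging $a$ and $b$ gives the other block. This proves the formula.

Finally, $\int_0^1(1-6\alpha\beta)\,d\alpha=0$, so
$$I=\int_0^1(1-6\alpha\beta)\Big[(1+m\alpha\beta)^{-1/2}-(1+m/6)^{-1/2}\Big]d\alpha .$$
Because $m>0$, the two factors have the same sign, and they vanish at only two points. Hence $I>0$. ∎

### Step 4. The model has positive curvature

The trigonometric polynomial $f^3(\langle H\rangle-\operatorname{Re}H)$ is self-adjoint, commutes with $E_1$, and has mean zero. Let $Z$ be its second antiderivative with mean zero. By (9),
$$\operatorname{Re}K_\varepsilon=\varepsilon^2\langle H\rangle+O(\varepsilon^3).$$
By Lemma 6, for each sufficiently small $\varepsilon>0$ there is $c_0>0$ with
$$\operatorname{Re}K_\varepsilon\ge c_0 .\tag{10}$$

### Step 5. Removing the circle variable

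By Dirichlet's approximation theorem there is a sequence of integers $N\to\infty$ along which $N\theta_{1j}\to0$ modulo $\mathbb Z$ for every $j$. Along this sequence, $\|[U_1^N,u]\|\to0$ for every $u\in\bar A$.

Let $\mathcal C=\ell^\infty(\bar A)/c_0(\bar A)$, with sequences indexed by these $N$. The class of $(U_1^N)$ is a unitary that commutes with the constant sequences. So there is a unital \*-homomorphism
$$\iota:C(\mathbb T,\bar A)\to\mathcal C,\qquad\iota(ue^{ik\varphi})=\big[(uU_1^{kN})_N\big].$$

For a self-adjoint trigonometric polynomial $F=\sum F_ke^{ik\varphi}$ with $F_k\in A$, put
$$F^{[N]}=\operatorname{Re}\sum_kF_kU_1^{kN}\in A .$$
By the Leibniz rule, the sequences
$$F^{[N]},\qquad N^{-1}\partial_jF^{[N]},\qquad N^{-2}\partial_j\partial_lF^{[N]}$$
are bounded. Their classes are $\iota(F)$, $\iota(\partial_jF)$ and $\iota(\partial_j\partial_lF)$, where the derivations inside $\iota$ are those of the model. Indeed, every term in which a derivation falls on a coefficient $F_k$ is $O(1/N)$.

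Let $\gamma_N\in M_n(A)$ be the matrix (8) with $X$ and $Z$ replaced by $X^{[N]}$ and $Z^{[N]}$. Fix $\varepsilon$ so small that (10) holds and the $\gamma_N$ are uniformly positive. The rotation used in Step 2 shows that $g_N=\gamma_N^{-1}$ is a Riemannian metric on $\mathbb T^n_\theta$. Let $K_N$ be its curvature density. By Lemma 2,
$$\big[(N^{-2}K_N)_N\big]=\big[\big(\Phi(\gamma_N,N^{-1}\partial\gamma_N,N^{-2}\partial^2\gamma_N)\big)_N\big]=\iota(K_\varepsilon).$$
The left side is self-adjoint, so it equals $\iota(\operatorname{Re}K_\varepsilon)\ge c_0$. Hence
$$K_N\ge\tfrac12c_0N^2\qquad\text{for all large }N\text{ in the sequence}.$$

Given $\eta>0$, first choose $a\neq b$ close to $1$. Then choose $\varepsilon$ small enough that also $\|g_N-1\|<\eta$ for all $N$. Finally take $N$ large. This proves Theorem B. ∎

## 5. A flat Levi-Civita connection with nonzero spectral curvature

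We prove Theorem C. Let $v=v(U_2)$ be a smooth positive function of $U_2$, and put
$$\gamma=\operatorname{diag}\big(1+\varepsilon(U_1^N+U_1^{-N}),\;v^4\big).$$
We will choose $v$, then $N$, then $\varepsilon$.

**Assertion 1.** The metric is diagonal, and $g_{jj}$ is a function of $U_j$ alone. Take the free right module with basis $\mathbf e_1,\mathbf e_2$ corresponding to $\partial_1,\partial_2$, with hermitian form $h(\mathbf e_j,\mathbf e_k)=g_{jk}$. Define
$$\nabla_j\mathbf e_j=\tfrac12\mathbf e_j\,g_{jj}^{-1}\partial_jg_{jj},\qquad\nabla_j\mathbf e_k=0\quad(j\ne k).$$
This connection is metric and torsion-free. The elements $h(\nabla_i\mathbf e_j,\mathbf e_k)$ and $h(\nabla_i\nabla_j\mathbf e_k,\mathbf e_l)$ vanish unless all indices agree. When they agree, these elements are real functions of one generator. So we have a real pseudo-Riemannian calculus in the sense of [AW]. Since $\nabla_1\nabla_2\mathbf e_k=\nabla_2\nabla_1\mathbf e_k=0$, its curvature tensor is zero.

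**First-order terms.** We have $U_1^Nv(U_2)=v(\omega U_2)U_1^N$, where $\omega=e^{-2\pi iN\theta_{12}}$. The $U_1^N$-component of any term of first order in $\varepsilon$ has the form $F(U_2)U_1^N$. We describe $F(z)$ using the abbreviations
$$a=v(z),\qquad b=v(\omega z),\qquad w(s)=(sa^4+(1-s)b^4)^{-1/2}.$$
At $\varepsilon=0$ both densities equal $v^{-2}$. By Duhamel's formula their first-order coefficients are
$$\nu_{\rm sp}:\ \ -\frac12\int_0^1w\,ds=-\frac1{a^2+b^2},\qquad\qquad\nu_{\det}:\ \ -\frac12\int_0^1a^{-2s}b^{-2(1-s)}ds .\tag{11}$$
The first-order coefficient of $\rho=\nu_{\rm sp}^{1/2}$ is therefore
$$r=-\frac{ab}{(a+b)(a^2+b^2)} .$$

By Lemma 2, the first-order coefficient of $K(g,\nu_{\rm sp})$ has the form $6N^2\ell(a,b)+O(N)$ for fixed $v$. The leading term comes from the terms in which both derivations are $\delta_1$. So we may compute $\ell$ with $\delta_2$ set to zero.

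Put $p=\hbar N$. The first-order part of $Q_\hbar$, applied to $1$, has coefficient
$$W=\xi_1(\xi_1+p)+pr\big(a\xi_1-b(\xi_1+p)\big).$$
Hence $\ell$ is the coefficient of $p^2$ in
$$-\frac1\pi\int_0^1\!\!\int_{\mathbb R^2}We^{-s((\xi_1+p)^2+a^4\xi_2^2)-(1-s)(\xi_1^2+b^4\xi_2^2)}\,d\xi\,ds .$$
Translating $\xi_1$ by $-sp$ turns this expression into
$$-\int_0^1w\,e^{-s(1-s)p^2}\Big[\tfrac12-p^2\big(s(1-s)+r(sa+(1-s)b)\big)\Big]ds .$$
Thus
$$\ell(a,b)=\int_0^1w(s)\Big[\tfrac32s(1-s)+r\big(sa+(1-s)b\big)\Big]ds .$$
When $a=b$ this is zero, as it must be classically.

**Choice of parameters.** Let $b=1$ and $a\to\infty$. Then $ra\to0$ and $a^2w(s)\le s^{-1/2}$, so dominated convergence gives
$$a^2\ell(a,1)\longrightarrow\tfrac32\int_0^1s^{1/2}(1-s)\,ds=\tfrac25 .$$
The two coefficients in (11) are asymptotic to $-a^{-2}$ and $-1/(4\log a)$. Fix $a_0$ so large that $\ell(a_0,1)\ne0$ and these two coefficients differ at $(a_0,1)$.

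Since $\theta_{12}\notin\mathbb Z$, we can choose $v$ with $v(1)=a_0$ and $v=1$ near $e^{-2\pi i\theta_{12}}$. There are arbitrarily large $N$ with $\omega$ in that neighbourhood. For these $N$ we have $(a,b)=(a_0,1)$ at $z=1$. Fix one so large that the first-order term of $K(g,\nu_{\rm sp})$ is nonzero. Then $K(g,\nu_{\rm sp})\ne0$ for all small $\varepsilon\ne0$.

**Assertions 2 and 3.** The two densities agree at $\varepsilon=0$, and their traces have ratio $1+O(\varepsilon^2)$. Their first-order terms differ. So they are not proportional for small $\varepsilon\neq0$, and Theorem A gives assertion 3.

If $\nu$ is a scalar multiple of $\nu_{\rm sp}$, then $K(g,\nu)=K(g,\nu_{\rm sp})\ne0$. For every other density, $\tau(K(g,\nu))<0$ by Theorem A. This proves assertion 2. ∎
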